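\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{fullpage,amssymb,mathtools,bm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{def*}{Definition}
\newtheorem*{ex*}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\un}{\underline{n}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
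\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Complete integrability and exact spectra\\ of elliptic long-range spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freezing an elliptic spin-Ruijsenaars system gives a $q$-deformed long-range spin chain: the Matushko--Zotov chain (vertex type) or the $q$-deformed Inozemtsev chain (face type). Klabbers and Lamers showed that the frozen hamiltonians commute provided that the underlying difference operators do. We remove this proviso and determine the spectra, for any length $N$, any number $r$ of spin states, and any member of their modular family.

For the face type we embed the hamiltonians in an explicit family of transfer operators. For all but countably many values of the deformation parameter these generate a maximal commutative algebra on each weight space. Its eigenlines are in bijection with a set of soliton tau functions, whose logarithmic derivatives are the eigenvalues. For the vertex type the spectrum is free: it consists of $r$ copies of the spectrum of $N-1$ independent modes, each with $r$ equally spaced levels.
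\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Mathematical version}

Ruijsenaars' commuting elliptic difference operators \cite{Rui} have matrix-valued analogues $\widetilde D_1,\dots,\widetilde D_N$, acting on functions with values in $V^{\otimes N}$, where $V\cong\C^r$. There is one family for each kind of elliptic $R$-matrix.
\begin{itemize}
\item \textbf{Vertex-type.} These use the Baxter--Belavin $R$-matrix. Matushko and Zotov introduced them and proved that they commute \cite{MZa}.
\item \textbf{Face-type.} These use Felder's dynamical $R$-matrix \cite{Fel}. Klabbers and Lamers introduced them and announced that they commute \cite{KL24,KL25}. We know of no published proof.
\end{itemize}
`Freezing' evaluates the first-order term in $\hbar$ of $\widetilde D_n$ at a classical equilibrium, and produces a matrix $H_n\in\mathrm{End}(V^{\otimes N})$. The main theorem of \cite{KL25} says that if the $\widetilde D_n$ commute then so do the $H_n$, for a family of equilibria indexed by the modular group.

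This leaves three problems, all raised in \cite{KL25}. The hypothesis has to be verified for the face type. One would like to know whether there are further commuting operators, ideally enough to form a maximal commutative algebra. Finally, one wants the spectrum. We treat the first two problems for the face type, and the third for both types.

\subsection{Theoretical-physical version}

Freezing goes back to Polychronakos \cite{Pol}. For the Haldane--Shastry chain and its $q$-deformation it yields the spectrum as well as the conserved charges \cite{BGHP,LPS}. Much less is known at the elliptic level. The undeformed Inozemtsev chain has an extended coordinate Bethe ansatz \cite{Ino,KL22}, and Chalykh constructed its commuting charges \cite{Cha24}. Chalykh and Matushko \cite{CM} did the same for the undeformed vertex-type chain of Sechin and Zotov \cite{SZ}. They announce a $q$-deformation of their method, and note that their construction does not cover Felder's $R$-matrix. For the $q$-deformed elliptic chains \cite{MZb,KL24} we are not aware of any earlier determination of the spectrum.

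The two types turn out to behave very differently.
\begin{itemize}
\item \textbf{Vertex-type.} Energies are sums of single-mode energies. For spin $1/2$ the spectrum is that of $N-1$ free fermions, with each level doubled.
\item \textbf{Face-type.} The same modes occur, but their `occupation numbers' are no longer integers. They are fixed by Bethe equations.
\end{itemize}

\subsection{Overview of our results}

The operators of \cite{KL25} have the form $\widetilde D_n=\sum_{|I|=n}A_I\,P_I^{-1}\,\Gamma_I\,P_I$, with scalar coefficients $A_I$, shifts $\Gamma_I$ and products $P_I$ of $R$-matrices. They depend on a deformation parameter $\eta$. In the face case we \emph{dress} them by inserting, next to $\Gamma_I$, any function of the weight of the first $n$ spins. Informally, and away from the resonances excluded in \eqref{eq:eta} and \eqref{eq:adm}, our results are as follows.

\begin{thm*}[Corollary~\ref{cor:face}, Theorems~\ref{thm:freeze} and \ref{thm:bethe}]
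All dressed face-type operators commute. At every classical equilibrium the $H_n$ commute with each other and with the classical limits of the dressed operators. The joint spectrum of these limits is the solution set of explicit polynomial Bethe equations, with the same multiplicities.
\end{thm*}

In particular the $q$-deformed Inozemtsev chain is integrable, unconditionally. A suitable dressing combines all these matrices into transfer operators $\sT_n(u)$. Our two main theorems apply to every member of the modular family.

\begin{thm*}[Theorem~\ref{thm:face}]
For $\eta$ outside a countable set, the face-type $\sT_n(u)$ generate a maximal commutative algebra on each weight space. Their joint eigenspaces are lines. These lines correspond bijectively to the soliton tau functions obeying \eqref{eq:select}, and the eigenvalues are given by \eqref{eq:eps}.
\end{thm*}

\begin{thm*}[Theorem~\ref{thm:vertex}]
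The joint eigenvalues of the vertex-type hamiltonians $H_n$ are
\[
\frac{r-1}{r}\,h_n+\frac1r\sum_{k=1}^{N-1}\omega_{nk}\Bigl(n_k-\frac{r-1}{2}\Bigr),\qquad n_k\in\{0,1,\dots,r-1\},
\]
with explicit $h_n$ and $\omega_{nk}$. Each choice of $(n_1,\dots,n_{N-1})$ occurs exactly $r$ times.
\end{thm*}

The proofs use several existing ideas. Both $R$-matrices come from the operator of Shibukawa and Ueno \cite{SU}, as in Felder and Pasquier \cite{FP}. We use elliptic Cherednik operators \cite{Che,KH} and substitute them into dual hamiltonians, following \cite{EFMV,Cha19,Cha24}. The symmetry between spectral and dynamical parameters is familiar from \cite{RW}. The classical input is Fay's identity \cite{Fay} and the pole dynamics of Krichever and Zabrodin \cite{KZ}. For nearest-neighbour chains, \cite{MTV} is the model for our maximality statement, and tau functions appear in \cite{AKLTZ}.

\subsection{Outline}

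In \S\ref{sec:quantum} we prove that the dressed operators commute, and in \S\ref{sec:freezing} we freeze them. \S\ref{sec:solitons} is purely classical and solves the Bethe equations by solitons. The main theorems are proved in \S\ref{sec:spectra}. We list what remains open in \S\ref{sec:discussion}. The appendix matches our conventions with the usual $R$-matrices.

\section{Elliptic spin-Ruijsenaars system}\label{sec:quantum}

Fix $N\geqslant2$ and $\tau$ with $\operatorname{Im}\tau>0$. Put $\Lambda=\Z+\tau\Z$ and $E=\C/\Lambda$. Let $\theta$ be the odd Jacobi theta function with zeros $\Lambda$ and $\theta'(0)=1$, so that $\theta(u+1)=-\theta(u)$ and $\theta(u+\tau)=-\E^{-\pi\I\tau-2\pi\I u}\theta(u)$. Throughout we assume
\begin{equation}\label{eq:eta}
j\eta\notin\Lambda\qquad(1\leqslant j\leqslant N).
\end{equation}
We write $x_{ij}=x_i-x_j$, $\un=\{1,\dots,n\}$, $\rho=\theta'/\theta$ and
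\[
\phi(u,v)=\frac{\theta(u+v)}{\theta(u)\theta(v)},\qquad
f(u)=\frac{\theta(u)^2}{\theta(u+\eta)\theta(u-\eta)},\qquad
A_I(\bx)=\prod_{i\in I,\ j\notin I}\frac{\theta(x_{ij}+\eta)}{\theta(x_{ij})}.
\]
Directly from the definitions,
\begin{equation}\label{eq:Af}
A_I(\bx)=\prod_{i\in I}A_i(\bx)\prod_{i<j\ \text{in}\ I}f(x_{ij}).
\end{equation}

\subsection{Universal deformed spin permutations}\label{sec:universal}

Let $\mathcal F$ be the space of meromorphic functions of $(\bx,\bl)\in\C^{2N}$. The symmetric group acts on $\mathcal F$ in two ways, by $s_w\colon x_j\mapsto x_{w(j)}$ and by $t_w\colon\lambda_j\mapsto\lambda_{w(j)}$. Write $s_i,t_i$ for the simple transpositions.

\begin{def*}[cf.\ \cite{SU}]
The \emph{universal deformed spin permutation} is
\begin{equation}\label{eq:P}
\sP_i(u)=\frac{\phi(u,\lambda_i-\lambda_{i+1})+\phi(\lambda_{i+1}-\lambda_i,\eta)\,t_i}{\phi(u,\eta)}.
\end{equation}
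\end{def*}

It obeys $\sP_i(u)\sP_i(-u)=1$ and the braided Yang--Baxter equation (\S\ref{app:face}). Hence the operators $\tilde s_i=s_i\sP_i(x_{i,i+1})$ generate an $S_N$-action, which we write as $\tilde s_w=s_w\sP_w(\bx)$. For $|I|=n$ let $w_I$ be the permutation that maps $\un$ onto $I$ and is increasing on $\un$ and on its complement. Put $\sP_I=\sP_{w_I^{-1}}(\bx)$. This is a product of operators \eqref{eq:P}, with one factor of argument $x_j-x_i$ for each $j<i$ such that $i\in I$ and $j\notin I$.

Both $R$-matrices are contained in \eqref{eq:P}; details are in \S\ref{app}.
\begin{itemize}
\item \textbf{Vertex-type.} Identify $V^{\otimes N}$, by the map $\iota_{\bx}$ of \eqref{eq:iota}, with the entire functions $F(\bl)$ such that
\begin{equation}\label{eq:quasi}
F(\bl+\bm e_j)=F(\bl),\qquad F(\bl+\tau\bm e_j)=\E^{-\pi\I r\tau-2\pi\I(r\lambda_j-x_j+j\eta)}F(\bl).
\end{equation}
The operator $\sP_i(x_{i,i+1})$ preserves these conditions up to the swap $x_i\leftrightarrow x_{i+1}$. It also preserves holomorphy, because the poles of its two terms at $\lambda_i=\lambda_{i+1}$ cancel.
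\item \textbf{Face-type.} We always assume that the dynamical parameters $a_1,\dots,a_r$ obey
\begin{equation}\label{eq:adm}
a_\alpha-a_\beta+j\eta\notin\Lambda\qquad(\alpha\neq\beta,\ |j|\leqslant N).
\end{equation}
Attach to the basis vector $e_{\alpha_1}\otimes\dots\otimes e_{\alpha_N}$ the point with coordinates
\begin{equation}\label{eq:content}
\lambda_i=a_{\alpha_i}-\eta\,\#\{j<i:\alpha_j=\alpha_i\}.
\end{equation}
For the weight $\mu=(m_1,\dots,m_r)$ these points are the shuffles of the $r$ \emph{strings} $a_\alpha,a_\alpha-\eta,\dots,a_\alpha-(m_\alpha-1)\eta$. Since $\phi(-\eta,\eta)=0$, the operator \eqref{eq:P} acts on functions on this finite set. They form the weight space $V^{\otimes N}[\mu]$.
\end{itemize}

\subsection{Dressed Ruijsenaars operators}

Let $\Gamma_j$ shift $x_j$ by $\delta\neq0$; in \cite{KL25} one has $\delta=-\I\hbar\epsilon$. Let $\Gamma'_j$ shift $\lambda_j$ by $\delta'\in\C$. We write $\Gamma_I=\prod_{i\in I}\Gamma_i$, and similarly for other commuting symbols.

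\begin{def*}
For a meromorphic $g(\bl)$ invariant under $S_n\times S_{N-n}$, the \emph{dressed operator} is
\begin{equation}\label{eq:dressed}
\sD_n[g]=\sum_{|I|=n}A_I(\bx)\,\sP_I^{-1}\,g(\bl)\,\Gamma'_{\un}\,\Gamma_I\,\sP_I.
\end{equation}
\end{def*}

A \emph{spin difference operator} is a finite sum $\sum_{\bm m\in\Z^N}C_{\bm m}\Gamma^{\bm m}$ in which each $C_{\bm m}$ is built from multiplications by elements of $\mathcal F$, the $t_i$ and the $\Gamma_j'^{\,\pm1}$.

Let $y_1,\dots,y_N$ be commuting symbols with $y_j\,g(\bl)=g(\bl+\delta'\bm e_j)\,y_j$. Let $\mathcal A_{\delta'}$ be the algebra of $S_N$-invariant polynomials in the $y_j$ with meromorphic coefficients in $\bl$. It contains
\[
\cD_n[g]=\sum_{|I|=n}g_I(\bl)\,A_I(\bl)\,y_I,\qquad g_I=t_{w_I}g.
\]

\begin{thm}\label{thm:hom}
There is an algebra homomorphism $\cD\mapsto\widehat\cD$ from $\mathcal A_{\delta'}$ to spin difference operators that sends $\cD_n[g]$ to $\sD_n[g]$.
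\end{thm}

\begin{cor}\label{cor:face}
For $\delta'=0$ all operators \eqref{eq:dressed} commute. In particular the face-type spin-Ruijsenaars operators commute, for all $N$ and $r$.
\end{cor}
\begin{proof}
The algebra $\mathcal A_0$ is commutative, and $\sD_n[1]$ acts on each weight space as $\widetilde D_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hom}}

Let $\mathcal F_0\subset\mathcal F$ be the subspace fixed by all $\tilde s_i$.

\begin{lem}\label{lem:faithful}
If $\sum C_{\bm m}\Gamma^{\bm m}$ annihilates $\mathcal F_0$, then every $C_{\bm m}$ is zero.
\end{lem}
\begin{proof}
Let $F\in\mathcal F_0$ and $p=\sum x_j^2$. Then $p^kF\in\mathcal F_0$, so $\sum_{\bm m}p(\bx+\delta\bm m)^k\,C_{\bm m}\Gamma^{\bm m}F=0$ for all $k\geqslant0$. The polynomials $p(\bx+\delta\bm m)$ are distinct, so each $C_{\bm m}\Gamma^{\bm m}F$ vanishes by Vandermonde. The action $\tilde s_w$ is semilinear over the field $\C(\bx)$ of rational functions. By Galois descent $\mathcal F_0$ spans $\mathcal F$ over this field. As $\Gamma^{-\bm m}C_{\bm m}\Gamma^{\bm m}$ is $\C(\bx)$-linear, it is zero.
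\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
\emph{Step 1: a second action.} Conjugate $\tilde s_i$ by the substitution $(\bx,\bl)\mapsto(-\bl,-\bx)$. With $x=x_{i,i+1}$ and $\lambda=\lambda_{i,i+1}$ the result is
\begin{equation}\label{eq:ttilde}
\tilde t_i=\frac{\phi(x,\eta)}{\phi(\lambda,\eta)}\,s_it_i+\frac{\phi(-x,\lambda)}{\phi(\lambda,\eta)}\,t_i .
\end{equation}
These operators generate another $S_N$-action $\tilde t_w$. Its invariants are again $\mathcal F_0$, since each of the equations $\tilde s_iF=F$ and $\tilde t_iF=F$ is equivalent to
\[
\phi(x,\lambda)F+\phi(-\lambda,\eta)\,t_iF=\phi(x,\eta)\,s_iF.
\]

\emph{Step 2: the homomorphism.} Put
\[
(\Omega F)(\bx,\bl)=F(x_N+\delta,x_1,\dots,x_{N-1};\,\lambda_N+\delta',\lambda_1,\dots,\lambda_{N-1}).
\]
Then $\Omega\tilde t_{i+1}=\tilde t_i\Omega$. Also $\Omega^2\tilde t_1=\tilde t_{N-1}\Omega^2$, because \eqref{eq:ttilde} involves only differences. Together with the Coxeter relations this is the standard presentation of $S_N\ltimes\Z^N$.

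Let $Y_1,\dots,Y_N$ be the images of the basic translations, so that $Y_N=\Omega\tilde t_1\cdots\tilde t_{N-1}$. They commute and are permuted by the $\tilde t_w$. Moving $\tilde t_i$ past a function of $\bl$ swaps $\lambda_i$ and $\lambda_{i+1}$, and hence $Y_j\,g(\bl)=g(\bl+\delta'\bm e_j)Y_j$. Thus $y_j\mapsto Y_j$ defines a homomorphism $\cD\mapsto\cD(Y)$ on $\mathcal A_{\delta'}$. Its image commutes with the $\tilde t_w$, so it preserves $\mathcal F_0$.

Now move all $s_w$ in $\cD(Y)$ to the right and use $s_wF=\sP_{w^{-1}}F$ for $F\in\mathcal F_0$. This gives a spin difference operator $\widehat\cD$ that agrees with $\cD(Y)$ on $\mathcal F_0$. By Lemma~\ref{lem:faithful} it is unique. Uniqueness implies that $\cD\mapsto\widehat\cD$ is multiplicative, and that $\tilde s_w\widehat\cD\tilde s_w^{-1}=\widehat\cD$.

\emph{Step 3: the image of $\cD_n[g]$.} Let $I_0=\{N-n+1,\dots,N\}$. Then $Y_{I_0}=\Omega^n\tilde t_{w}$ for some $w$, so for $F\in\mathcal F_0$
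\[
\cD_n[g](Y)\,F=\sum_w\tilde t_w\;g_{I_0}(\bl)A_{I_0}(\bl)\,\Omega^nF,
\]
where $w$ runs over the shortest representatives of $S_N/\mathrm{Stab}(I_0)$. Expand $\tilde t_w$ along a reduced word using \eqref{eq:ttilde}. Each term is a function times $s_{w'}t_w$, with $w'$ a subword of $w$, and contributes to the coefficient of $\Gamma_{w'(I_0)}$.

The condition $w'(I_0)=\un$ forces $w'$ to have length at least $n(N-n)$. This happens only when $w'=w$ is the longest of the representatives. The corresponding term of $\tilde t_w$ is
\[
\prod_{i\leqslant n<j}\frac{\phi(x_{ij},\eta)}{\phi(\lambda_{ij},\eta)}\;s_wt_w=\frac{A_{\un}(\bx)}{A_{\un}(\bl)}\,s_wt_w,
\]
and $s_wt_w\Omega^n=\Gamma'_{\un}\Gamma_{\un}$. So the $\Gamma_{\un}$-term of $\widehat{\cD_n[g]}$ is $A_{\un}(\bx)\,g\,\Gamma'_{\un}\Gamma_{\un}$. By Step 2 the $\Gamma_I$-term is its conjugate by $\tilde s_{w_I}=\sP_I^{-1}s_{w_I}$. This is the $I$th summand of \eqref{eq:dressed}.
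\end{proof}

Note that $\widehat\cD$ is obtained from $\cD$ by replacing each monomial in the $y_j$ by a fixed operator. For generic $\bl$, and $x_{ij}\notin\{0,\pm\eta\}+\Lambda$, these operators are regular at $\delta=\delta'=0$. We may therefore take limits in Theorem~\ref{thm:hom}.

\section{Freezing}\label{sec:freezing}

\subsection{Classical equilibrium configurations}

In the classical limit one moves the $\Gamma_j$ to the right, replaces them by variables $\gamma_j\in\C^\times$ and sets $\delta=0$. We always take $x_{ij}\notin\{0,\pm\eta\}+\Lambda$ for $i\neq j$. Put $v_I=A_I(\bx)\gamma_I$. By \eqref{eq:Af} the scalar hamiltonians are
\begin{equation}\label{eq:Dcl}
D_n(\bx;\bm v)=\sum_{|I|=n}v_I,\qquad v_I=\prod_{i\in I}v_i\prod_{i<j\ \text{in}\ I}f(x_{ij}).
\end{equation}
As in \cite{KL25}, a point $(\bx,\bm\gamma)$ is an \emph{equilibrium} if, for all $n$, the derivatives $\partial_{x_j}D_n$ at fixed $\bm\gamma$ vanish and $\bar v_n=\sum_{I\ni j,\,|I|=n}v_I$ is independent of $j$. In that case $\bar v_n=nD_n/N$.

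\begin{lem}\label{lem:equil}
Let $L\supset\Lambda$ be a lattice of index $N$, and let $x^\star_1,\dots,x^\star_N$ represent $L/\Lambda$. Then $\bx=\bx^\star$, $v_1=\dots=v_N=1$ is an equilibrium.
\end{lem}
\begin{proof}
The function $f$ is even and elliptic. Thus $v_I$ is invariant under translations and reflections of the subset $I\subset L/\Lambda$, and $\sum_{I\ni j}v_I$ does not depend on $j$. Since $\prod_iA_i=\prod_{i<j}f(x_{ij})^{-1}$,
\[
\partial_{x_j}D_n=\sum_{i(\neq j)}\frac{f'}{f}(x^\star_{ji})\Bigl(\sum_{I\ni i,j}v_I-\bar v_n\Bigr).
\]
The summand is odd under reflection about $x_j^\star$, so the sum vanishes.
\end{proof}

We write $D_n^\star$ for the value of \eqref{eq:Dcl} at this point. The modular family of \cite{KL25} is the case of cyclic $L/\Lambda$, up to a common rescaling of the $\gamma_j$. If $N$ is not square-free there are also non-cyclic choices, as is known in the Calogero--Moser limit \cite{DW}.

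\subsection{Hamiltonians and transfer operators}

Put $\partial_I=\sum_{i\in I}\partial_{x_i}$ and $\varrho_n(u)=\sum_{i\leqslant n}\rho(\lambda_i-u)$.

\begin{def*}
The \emph{hamiltonians}, \emph{$Q$-operators} and, at an equilibrium, \emph{transfer operators} are
\begin{equation}\label{eq:HQT}
\begin{gathered}
\sH_n=\sum_{|I|=n}v_I\,\sP_I^{-1}(\partial_I\sP_I),\qquad
\sQ_n[g]=\sum_{|I|=n}v_I\,\sP_I^{-1}g\,\sP_I,\\
\sT_n(u)=\sH_n+\sQ_n[\varrho_n(u)]-\bar v_n\,\varrho_N(u).
\end{gathered}
\end{equation}
\end{def*}

For either $R$-matrix we write $H_n=\sum_Iv_IP_I^{-1}(\partial_IP_I)\in\mathrm{End}(V^{\otimes N})$. Up to normalisation these are the hamiltonians $H_{n,B}$ of \cite{KL25}, and $H_{-n,B}$ is proportional to $H_{N-n}$. In the face case $H_n$ is the action of $\sH_n$, and $\varrho_n(u)$ is the diagonal matrix given by \eqref{eq:content}.

\begin{thm}\label{thm:freeze}
The $\sQ_n[g]$ commute with each other at every point $(\bx,\bm\gamma)$. At every equilibrium all operators \eqref{eq:HQT} commute.
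\end{thm}
\begin{proof}
Given Corollary~\ref{cor:face}, this is the argument of \cite{Cha24,KL25}. Take $\delta'=0$. The symbol of $\sD_n[g]$ is $\sQ_n[g]+O(\delta)$, and that of $\sD_n[1]$ is $D_n+\delta\,\sH_n+O(\delta^2)$. The scalar difference operators with symbols $D_n$ commute \cite{Rui}. Hence the leading orders of the vanishing commutators read
\[
\bigl[\sQ_n[g],\sQ_m[g']\bigr]=0,\qquad
X_n\sQ_m[g]+\bigl[\sH_n,\sQ_m[g]\bigr]=0,\qquad
X_n\sH_m-X_m\sH_n+[\sH_n,\sH_m]=0,
\]
where $X_n=\sum_j\bigl((\gamma_j\partial_{\gamma_j}D_n)\,\partial_{x_j}-(\partial_{x_j}D_n)\,\gamma_j\partial_{\gamma_j}\bigr)$. At an equilibrium $X_n=\bar v_n\sum_j\partial_{x_j}$. This annihilates all our operators, as they depend on $\bx$ only through differences.
\end{proof}

\subsection{Bethe equations}

Fix a point $\bl$ whose entries are distinct mod $\Lambda$, and let $M_{\bl}$ be the space of functions on its $S_N$-orbit. For $K\subset\underline N$ with $|K|=n$, let $\Pi_K$ project onto the orderings whose first $n$ entries form the set $\{\lambda_k\}_{k\in K}$. On the orbit, $\Pi_K$ agrees with a symmetric polynomial in the first $n$ coordinates. We may thus put $Q_K=\sQ_n[\Pi_K]$. Then
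\begin{equation}\label{eq:TJ}
\sT_n(u)=\sH_n+\sum_{k=1}^N(\bar v_n-J_{nk})\,\rho(u-\lambda_k),\qquad J_{nk}=\sum_{K\ni k,\ |K|=n}Q_K.
\end{equation}
For generic $\bl$, evaluating Theorem~\ref{thm:hom} on the orbit gives a homomorphism $\C[y_1,\dots,y_N]\to\mathrm{End}\,M_{\bl}$ with $A_K(\bl)y_K\mapsto Q_K$. By \eqref{eq:Af},
\begin{equation}\label{eq:QQ}
Q_K\,Q_{K'}=Q_{K\cup K'}\prod_{k\in K,\ l\in K'}\frac1{f(\lambda_{kl})}\qquad(K\cap K'=\varnothing).
\end{equation}
By continuity this holds whenever the $\lambda_k$ are distinct mod $\Lambda$.

Now let $\bl$ consist of the strings for a weight $\mu$. Then $V^{\otimes N}[\mu]$ is a quotient of $M_{\bl}$, on which $Q_K=0$ unless $K$ is a union of initial segments of strings. Let $Q^\alpha_j$ belong to the initial segment of length $j$ of the $\alpha$th string. By \eqref{eq:QQ}, a union of initial segments of lengths $j_1,\dots,j_r$ has $Q_K=\kappa_{\bm j}\prod_\alpha Q^\alpha_{j_\alpha}$, where the product of $f$s telescopes to
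\[
\kappa_{\bm j}=\prod_{\alpha<\beta}\frac{\theta(a_{\alpha\beta})\,\theta(a_{\alpha\beta}-(j_\alpha-j_\beta)\eta)}{\theta(a_{\alpha\beta}-j_\alpha\eta)\,\theta(a_{\alpha\beta}+j_\beta\eta)}\in\C^\times .
\]

\begin{thm}\label{thm:bethe}
At every point $(\bx,\bm\gamma)$, the joint eigenvalues of the $Q^\alpha_j$ on $V^{\otimes N}[\mu]$ are the solutions $(q^\alpha_j)_{1\leqslant j\leqslant m_\alpha}$ of
\begin{equation}\label{eq:bethe}
\sum_{\substack{j_1+\dots+j_r=n\\ 0\leqslant j_\alpha\leqslant m_\alpha}}\kappa_{\bm j}\;q^1_{j_1}\cdots q^r_{j_r}=D_n(\bx;\bm v),\qquad1\leqslant n\leqslant N,\quad q_0^\alpha=1.
\end{equation}
The dimension of each generalised eigenspace is the multiplicity of the solution. At $\bx^\star$, with $L/\Lambda$ cyclic and $(\tau,\eta,\vec a)$ generic, all solutions are simple.
\end{thm}
\begin{proof}
The operators obey \eqref{eq:bethe} because $\sum_{|K|=n}\Pi_K=1$. Give $q^\alpha_j$ degree $j$, so that the left-hand side $W_n$ is homogeneous of degree $n$. The $W_n$ have no common zero except the origin. Indeed, if $j_\alpha$ is maximal with $q^\alpha_{j_\alpha}\neq0$, then $W_{j_1+\dots+j_r}$ has exactly one nonzero term. Thus $\C[q]$ is free over $\C[W_1,\dots,W_N]$, of rank $N!/\prod m_\alpha!=\dim V^{\otimes N}[\mu]$.

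Take $\gamma_j=t^j$ and let $t\to0$. Then $Q_K/v_{\un}\to\Pi_K$, and these projectors have simple joint spectrum. So for $\bm\gamma$ in a nonempty open set the joint spectrum is simple, and exhausts the solutions of \eqref{eq:bethe}. For such $\bm\gamma$, any $p\in\C[q]$ has the same characteristic polynomial on $V^{\otimes N}[\mu]$ as on $\C[q]/(W_n-D_n)_n$. Both depend polynomially on $\bm\gamma$, so they agree for all $\bm\gamma$. This proves the first two claims.

For the last claim it suffices to find a limit with distinct solutions. A change of basis of $\Lambda$ multiplies $f$ by a constant $C$, which is absorbed by $q_j^\alpha\mapsto C^{j(j-1)/2}q^\alpha_j$. We may therefore take $x^\star_j=j/N$. Let $\tau\to\I\infty$, and then $|\operatorname{Im}a_{\alpha\beta}|\to\infty$, so that $\kappa_{\bm j}\to1$. The $\gamma_j$ are all equal, so the $D_n^\star$ are given by the eigenvalues of the Macdonald operators on constants. Up to a rescaling, \eqref{eq:bethe} becomes
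\[
\prod_\alpha\sum_jq^\alpha_jz^j=\prod_{k=1}^N\bigl(1+\E^{\pi\I(N+1-2k)\eta}z\bigr).
\]
For generic $\eta$ this has $N!/\prod m_\alpha!$ distinct solutions.
\end{proof}

For $r=N$, $\mu=(1,\dots,1)$ and $\vec a=\bl$ the Bethe equations at $\bx^\star$ are
\begin{equation}\label{eq:dual}
D_n(\bl;\bm q)=D_n^\star,\qquad1\leqslant n\leqslant N.
\end{equation}
They describe a second Ruijsenaars--Schneider system, with positions $\bl$, on the level set of the equilibrium. Our next task is to parametrise this level set.

\section{Solitons}\label{sec:solitons}

From now on we work at the equilibrium of Lemma~\ref{lem:equil}.

\subsection{Modes}

Let $\sigma(u)=C\E^{bu}\prod_j\theta(u-x_j^\star)$, with constants chosen so that $\sigma$ is odd and $\sigma'(0)=1$. Put $\zeta=\sigma'/\sigma$. For $d=(l+k\tau)/N\in\frac1N\Lambda$ put $\beta(d)=2\pi\I k$. For $\ell\in L$ the ratio $\sigma(u+\ell)/\sigma(u)$ is a constant times $\E^{-\beta(\ell)u}$. Therefore
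\[
\Phi_d(u)=\E^{\beta(d)u}\,\frac{\sigma(u+d)}{\sigma(u)}
\]
obeys $\Phi_d(u+\ell)=\chi_d(\ell)\Phi_d(u)$, where $\chi_d(\ell)=\E^{\beta(d)\ell-\beta(\ell)d}$ is a character of $L/\Lambda$. It is trivial only for $d\in L$, since no elliptic function has a single simple pole.

For each of the $N-1$ nonzero classes $d\in\frac1N\Lambda/L$ consider the equation
\begin{equation}\label{eq:mode}
\Phi_d(w+\eta)/\Phi_d(w)=1.
\end{equation}
Its left-hand side is $L$-elliptic of order two, with zeros $0,-\eta-d$ and poles $-\eta,-d$. So there are two solutions mod $L$, counted with multiplicity. The involution $(d,w)\mapsto(-d,w+d)$ groups these $2N-2$ solutions into $N-1$ pairs.

\begin{def*}
We call these pairs \emph{modes}. From the $k$th pair choose a solution $(d_k,w_k^-)$, and put $w_k^+=w_k^-+d_k$ and $\beta_k=\beta(d_k)$. We call $\eta$ \emph{regular} if $\eta\notin\mathbb Q\Lambda$ and the $2N-2$ points $w_k^\pm$ are distinct mod $L$.
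\end{def*}

Note that no $w_k^\pm$ is congruent to $0$ or $-\eta$.

\begin{lem}\label{lem:regular}
If $L/\Lambda$ is cyclic, then all but countably many $\eta$ are regular.
\end{lem}
\begin{proof}
Coincidence of two solutions is an analytic condition on $\eta\in\C\setminus L$, so it suffices to find one $\eta$ without coincidences. Let $\ell$ generate $L/\Lambda$, and take $\eta=\ell+t$ with $t$ small. The numbers $\chi_d(\ell)$ are distinct and differ from $1$. One solution of \eqref{eq:mode} is $t/(\chi_d(\ell)-1)+O(t^2)$, and the other tends to $-d$. These are all distinct.
\end{proof}

Unless stated otherwise, $\eta$ is regular from now on.

\subsection{Tau functions}

For $Z=(s;c_1,\dots,c_{N-1})$ define
\begin{equation}\label{eq:Theta}
\Theta(Z)=\sum_{K\subset\underline{N-1}}\sigma\Bigl(s+\sum_{k\in K}d_k\Bigr)\prod_{k\in K}c_k\prod_{k<l\ \text{in}\ K}C_{kl},\qquad
C_{kl}=\frac{\sigma(w_k^+-w_l^+)\,\sigma(w_k^--w_l^-)}{\sigma(w_k^+-w_l^-)\,\sigma(w_k^--w_l^+)}.
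\end{equation}
We write the group $\C\times(\C^\times)^{N-1}$ additively, and use its elements
\[
uU=\bigl(u;\,\E^{\beta_ku}\bigr),\qquad[w]=\Bigl(w;\,\frac{\sigma(w-w_k^+)}{\sigma(w-w_k^-)}\Bigr).
\]
Equation \eqref{eq:mode} says precisely that
\begin{equation}\label{eq:etaU}
\eta U=[0]-[-\eta].
\end{equation}
Differentiating these shifts in $u$ and $w$ gives the vector fields
\[
U=\partial_s+\sum_k\beta_k\,c_k\partial_{c_k},\qquad
\nabla_w=\partial_s+\sum_k\bigl(\zeta(w-w_k^+)-\zeta(w-w_k^-)\bigr)c_k\partial_{c_k}.
\]

Let $\ell\in L$ act by $(s;c_k)\mapsto(s+\ell;\E^{\beta(\ell)d_k}c_k)$. This multiplies $\Theta$ by $\sigma(s+\ell)/\sigma(s)$. The quotient
\[
X=\bigl(\C\times(\mathbb P^1)^{N-1}\bigr)/L
\]
is a compact connected complex manifold of dimension $N$.

\begin{def*}
The \emph{tau function} and \emph{occupation functions} of $Z\in X$ are
\[
\cT_Z(u)=\Theta(Z+uU),\qquad\nu_k(u;Z)=c_k\partial_{c_k}\log\cT_Z(u).
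\]
If some $c_k=\infty$ we use homogeneous coordinates on $\mathbb P^1$.
\end{def*}

The tau function is defined up to a factor $C\E^{bu}$. Each of its terms has the same multipliers under $\Lambda$ as $\sigma(u+s)$, so $\nu_k$ is elliptic in $u$.

Write $\Theta^{(k)}$ for $\Theta$ at $c_k=0$. Then
\begin{equation}\label{eq:split}
\Theta(Z)=\Theta^{(k)}(Z)+c_k\,\Theta^{(k)}\bigl(Z+[w_k^+]-[w_k^-]\bigr).
\end{equation}
Hence interchanging $w_k^+$ and $w_k^-$ amounts to a change of coordinates on $X$, with $c_k\mapsto1/c_k$ and $\nu_k\mapsto1-\nu_k$. At any given point of $X$ we may therefore assume that all $c_k$ are finite. Equation \eqref{eq:split} also gives
\begin{equation}\label{eq:glue}
\begin{aligned}
\Res_{w=w_k^-}\Theta(Z+[w])&=-c_k\,\sigma(d_k)\,\Theta(Z+[w_k^+]),\\
\Res_{w=w_k^+}\Theta(Z-[w])&=c_k\,\sigma(d_k)\,\Theta(Z-[w_k^-]).
\end{aligned}
\end{equation}

The following bilinear identity is of a standard type \cite{Fay}. We include its short proof.

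\begin{lem}\label{lem:bilinear}
Let $Z-Z'=\sum_{i=1}^m[p_i]-\sum_{j=1}^{m+2}[p'_j]$, with no $p_i$ or $p_j'$ congruent to any $w_k^\pm$. Put $R(w)=\prod_i\sigma(w-p_i)/\prod_j\sigma(w-p'_j)$. Then the residues of $\Theta(Z+[w])\,\Theta(Z'-[w])\,R(w)$ at the poles of $R$ in $\C/L$ add up to zero.
\end{lem}
\begin{proof}
The function has the multipliers of $\sigma(s+w)\sigma(s'-w)R(w)$, so it is $L$-elliptic. Its remaining poles are among the $w_k^\pm$. The residues at $w_k^+$ and $w_k^-$ cancel by \eqref{eq:glue}, because $c_kR(w_k^-)=c'_kR(w_k^+)$.
\end{proof}

Apply the lemma to $Z-[w]$ and $Z+[w]+[p]-[p']$. There is a simple pole at $p$ and a double pole at $w$. With $\Theta=\Theta(Z)$ and $\Theta_1=\Theta(Z+[p]-[p'])$ we get Fay's identity
\begin{multline}\label{eq:fay}
\Theta_1\nabla_w\Theta-\Theta\,\nabla_w\Theta_1+\bigl(\zeta(w-p')-\zeta(w-p)\bigr)\Theta\,\Theta_1\\
=\frac{\sigma(p-p')}{\sigma(p-w)\,\sigma(w-p')}\,\Theta(Z+[p]-[w])\,\Theta(Z+[w]-[p']).
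\end{multline}

Let $E^{(N)}$ be the $N$th symmetric power of $E$.

\begin{lem}\label{lem:degree}
No tau function vanishes identically. The map $\varpi\colon X\to E^{(N)}$ that sends $Z$ to the zeros of $\cT_Z$ is finite, of degree $N!$.
\end{lem}
\begin{proof}
Take all $c_k$ finite, and use induction on the number of nonzero $c_k$. If there are none, $\cT_Z(u)=\sigma(u+s)$. Suppose $c_k\neq0$. Use \eqref{eq:fay} at $Z+uU$ with $p=0$ and $p'=-\eta$. By \eqref{eq:etaU}, $\Theta=\cT_Z(u)$ and $\Theta_1=\cT_Z(u+\eta)$, so the left-hand side would vanish if $\cT_Z=0$. On the right, the first $\Theta$ at $w=w_k^-$ and the second at $w=w_k^+$ are tau functions with fewer nonzero coordinates. By induction neither factor vanishes identically in $(u,w)$. Hence $\cT_Z\neq0$.

The $N$ zeros of $\cT_Z$ add up to $\sum x_j^\star-Ns$ mod $\Lambda$. A given divisor therefore allows $N$ values of $s$ mod $L$. For fixed $s$, the map $\bm c\mapsto\cT_Z$ is a morphism $(\mathbb P^1)^{N-1}\to\mathbb P^{N-1}$ given by multilinear forms without common zero. Such a morphism is finite, of degree $(N-1)!$.
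\end{proof}

\subsection{Solution of the Bethe equations}

Define the Baker--Akhiezer functions
\[
\Psi(u,w)=\frac{\Theta(Z+uU+[w]-[0])}{\cT_Z(u)},\qquad
\Psi^*(u,w)=\frac{\Theta(Z+uU+[0]-[w])}{\cT_Z(u)},
\]
and put
\[
z(w)=-\frac{\sigma(\eta)\,\sigma(w)}{\theta(\eta)\,\sigma(w+\eta)},\qquad
e_n(w)=z(w)^n\,\frac{\theta(Nw+n\eta)}{\theta(Nw)},\qquad
\bar v(w)=\sum_{n=1}^N\bar v_n\,e_n(w).
\]
For $1\leqslant n\leqslant N$ the function $e_n$ vanishes at $w=0$ to order exactly $n-1$. So $e_1,\dots,e_N$ are linearly independent.

Call $Z$ \emph{generic} if all $c_k\in\C^\times$, the map $\varpi$ is unramified at $Z$, and the zeros $\lambda_1,\dots,\lambda_N$ of $\cT_Z$ obey \eqref{eq:adm}. This excludes a proper analytic subset of $X$.

\begin{prp}\label{prp:RS}
There are unique constants $\omega_{nk}$ such that
\begin{equation}\label{eq:omega}
\bar v(w)\bigl(\beta_k-\zeta(w-w_k^+)+\zeta(w-w_k^-)\bigr)=\sum_{n=1}^N\omega_{nk}\,e_n(w).
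\end{equation}
The vector fields $\xi_n=\sum_k\omega_{nk}\,c_k\partial_{c_k}$ have the same span as the $c_k\partial_{c_k}$. For generic $Z$, the numbers $q_k=\Res_{u=\lambda_k}\nabla_0\log\cT_Z(u)$ form a simple solution of \eqref{eq:dual}, and
\begin{equation}\label{eq:hamilton}
q_k\,\partial_{q_k}D_n(\bl;\bm q)=\bar v_n-\Res_{u=\lambda_k}\xi_n\log\cT_Z(u)=\bar v_n+\xi_n\lambda_k.
\end{equation}
\end{prp}
\begin{proof}
Fix $k$ and put $S(p,p')=\Theta(Z+\lambda_kU+[p]-[p'])/\sigma(p-p')$. Since $\Theta$ vanishes at $Z+\lambda_kU$, we have $S(w,w)=\nabla_w\cT_Z(\lambda_k)$. Identity \eqref{eq:fay} at $w=0$ becomes
\[
S(p,p')\,S(0,0)=S(p,0)\,S(0,p').
\]
For $p=p'=-\eta$ the right-hand side is a nonzero multiple of $\cT_Z(\lambda_k-\eta)\cT_Z(\lambda_k+\eta)$, so $q_k\neq0$. Let $\psi_k,\psi^*_k$ be the residues of $\Psi,\Psi^*$ at $u=\lambda_k$. The choices $(p,p')=(w,-\eta)$, $(-\eta,w)$ and $(w,w)$ give
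\begin{equation}\label{eq:three}
\begin{gathered}
\psi_k=-z\,\theta(\eta)\,q_k\Psi(\lambda_k+\eta,w),\qquad
\psi_k^*=z\,\theta(\eta)\,q_k\Psi^*(\lambda_k-\eta,w),\\
\psi_k\psi_k^*/q_k=-\sigma(w)^2\Res_{u=\lambda_k}\nabla_w\log\cT_Z(u).
\end{gathered}
\end{equation}
The function $\nabla_w\log\cT_Z(u)$ has period $1$ and changes by $-2\pi\I N$ under $u\mapsto u+\tau$. Its residues therefore add up to $N$. In particular the vectors $\psi$ and $\psi^*$ are nonzero for generic $w$.

Comparing poles and multipliers gives $\Psi=\sum_l\psi_l\,\phi(u-\lambda_l,Nw)$ and $\Psi^*=\sum_l\psi^*_l\,\phi(u-\lambda_l,-Nw)$. So \eqref{eq:three} says that $(\psi_k)$ is a right, and $(\psi^*_k/q_k)$ a left, null vector of the matrix
\[
\mathsf L_{kl}=\delta_{kl}+z\,\theta(\eta)\,q_k\,\phi(\lambda_{kl}+\eta,Nw).
\]
Frobenius' elliptic Cauchy determinant states that, for $|K|=n$,
\[
\det_{k,l\in K}\bigl(\theta(\eta)\,\phi(\lambda_{kl}+\eta,y)\bigr)=\frac{\theta(y+n\eta)}{\theta(y)}\prod_{k<l\ \text{in}\ K}f(\lambda_{kl}).
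\]
Hence $0=\det\mathsf L=1+\sum_ne_n(w)D_n(\bl;\bm q)$ for all $w$. The same argument applies to $Z=(0;0,\dots,0)$, where $\bl=\bx^\star$ and all $q_k=1$. Since the $e_n$ are independent, \eqref{eq:dual} follows.

The adjugate of $\mathsf L$ is a multiple, possibly zero, of the product of the two null vectors. Moreover $q_k\partial_{q_k}\det\mathsf L=\det\mathsf L-(\operatorname{adj}\mathsf L)_{kk}$. By \eqref{eq:three} this is proportional to the residue of $\nabla_w\log\cT_Z$ at $\lambda_k$, with a factor independent of $k$. Summing over $k$ and using $nD_n^\star=N\bar v_n$ identifies the factor:
\begin{equation}\label{eq:gen}
\sum_ne_n(w)\,q_k\partial_{q_k}D_n=\bar v(w)\Res_{u=\lambda_k}\nabla_w\log\cT_Z(u).
\end{equation}

Let $\mathfrak g$ be the span of $\partial_s$ and the $c_k\partial_{c_k}$. The map $\xi\mapsto(\Res_{\lambda_k}\xi\log\cT_Z)_k=(-\xi\lambda_k)_k$ is an isomorphism $\mathfrak g\to\C^N$, because $\varpi$ is unramified at $Z$. It sends $U$ to $(1,\dots,1)$. So \eqref{eq:gen} gives
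\[
\bar v(w)\,(U-\nabla_w)=\sum_ne_n(w)\,\xi_n
\]
for elements $\xi_n\in\mathfrak g$ obeying \eqref{eq:hamilton}. The left-hand side has no $\partial_s$-component, and its other components are \eqref{eq:omega}.

Finally, the $\nabla_w$ span $\mathfrak g$, since the poles $w_k^\pm$ are distinct. As $\bar v_1=1$, the function $\bar v(w)$ is not zero. Hence the $\bar v_nU-\xi_n$ form a basis of $\mathfrak g$. This gives the claim about the span. It also shows that the matrix \eqref{eq:hamilton} is invertible, so the solution is simple.
\end{proof}

The $\omega_{nk}$ are found one after another by expanding \eqref{eq:omega} at $w=0$. The first is
\begin{equation}\label{eq:omega1}
\omega_{1k}=\beta_k+\zeta(w_k^+)-\zeta(w_k^-)=\Phi_{d_k}'(w_k^-)/\Phi_{d_k}(w_k^-).
\end{equation}

\subsection{Recovering a soliton from its occupation functions}

\begin{prp}\label{prp:embed}
The map $\varpi$ and the functions $\nu_k(u;\,\cdot\,)$, for varying $k$ and $u$, together separate the points and the tangent vectors of $X$.
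\end{prp}
\begin{proof}
Identity \eqref{eq:fay} with $p=0$ and $p'=-\eta$ reads
\[
\nabla_w\log\frac{\cT_Z(u)}{\cT_Z(u+\eta)}+\zeta(w+\eta)-\zeta(w)=-\frac{\sigma(\eta)}{\sigma(w)\sigma(w+\eta)}\,\Psi(u+\eta,w)\,\Psi^*(u,w).
\]
As $\nabla_w$ is a combination of $U$ and the $c_k\partial_{c_k}$, our data determine $\Psi(u+\eta,w)\Psi^*(u,w)$. Next, Lemma~\ref{lem:bilinear} and \eqref{eq:etaU} give, for $n\geqslant1$,
\begin{equation}\label{eq:res}
\Res_{w=0}\ \Psi\bigl(u-(n-1)\eta,w\bigr)\,\Psi^*(u,w)\,\frac{\sigma(w+\eta)^{n-1}}{\sigma(w)^{n+1}}=0.
\end{equation}

\emph{Points.} Let $Z$ and $\tilde Z$ have the same data. By Lemma~\ref{lem:degree}, $\nu_k$ is identically $0$ exactly when $c_k=0$, and identically $1$ exactly when $c_k=\infty$. So we may assume that all coordinates of both points are finite, and the same ones vanish.

Suppose that $\tilde\Psi\equiv g\Psi$ and $\tilde\Psi^*\equiv g^{-1}\Psi^*$ mod $w^n$, for some series $g(w)=1+O(w)$. This holds for $n=1$. Let $b(u)$ and $b^*(u)$ be the coefficients of $w^n$ in the two differences. Equality of the products gives $b(u+\eta)+b^*(u)=0$, and \eqref{eq:res} gives $b(u-(n-1)\eta)+b^*(u)=0$. So $b$ has period $n\eta$. It is also $\Lambda$-periodic, because $\Psi$ and $\tilde\Psi$ both have multipliers $1$ and $\E^{-2\pi\I Nw}$ in $u$. As $\eta\notin\mathbb Q\Lambda$, the function $b=-b^*$ is constant, and can be absorbed in $g$. By induction, $\tilde\Psi/\Psi$ is a meromorphic function $g(w)$ of $w$ alone.

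By \eqref{eq:glue} and Lemma~\ref{lem:degree}, both $\Psi$ and $\tilde\Psi$ have poles of order exactly one at the $w\in w_k^-+L$ with $c_k\neq0$. For every other $w$ they are nonzero functions of $u$. So $g$ has no zeros or poles. It has the multipliers of $\sigma(w+\tilde s)/\sigma(w+s)$, which forces $\tilde s-s\in L$. Choose representatives with $\tilde s=s$. Then $g$ is elliptic, so $g=g(0)=1$. Now \eqref{eq:glue} gives $\tilde c_k=c_k$.

\emph{Tangent vectors.} Let $(\dot s;\dot c_k)$ annihilate the data. The sum of the zeros gives $\dot s=0$. If $c_k=0$, then $\dot\nu_k$ is $\dot c_k$ times a nonzero function, so $\dot c_k=0$. The same induction, applied to the differences $\dot\Psi-g\Psi$ and $\dot\Psi^*+g\Psi^*$ with $g=O(w)$, shows that $\dot\Psi=g(w)\Psi$. Here $\dot\Psi$ has at most simple poles in $w$, and only where $\Psi$ has them. So $g$ is entire. It is elliptic since $\dot s=0$, and $g(0)=0$. Thus $\dot\Psi=0$, and \eqref{eq:glue} gives $\dot c_k=0$ for all $k$.
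\end{proof}

\section{Exact spectra}\label{sec:spectra}

With $v_I$ evaluated at the equilibrium, define
\begin{gather}
h_n=\frac12\sum_{|I|=n}v_I\sum_{\substack{i\in I,\ j\notin I\\ j<i}}\bigl(\rho(x^\star_{ij}+\eta)-\rho(x^\star_{ij}-\eta)\bigr),\notag\\
\varepsilon_n(u;Z)=h_n+\sum_{k=1}^{N-1}\omega_{nk}\Bigl(\nu_k(u;Z)-\frac12\Bigr).\label{eq:eps}
\end{gather}
We can now state the main results.

\begin{thm}[Face type]\label{thm:face}
Let $\eta$ be regular, let $\vec a$ obey \eqref{eq:adm}, and let $\mu$ be any weight.
\begin{enumerate}
\item The $\sT_n(u)$ generate a maximal commutative subalgebra of\/ $\mathrm{End}\,V^{\otimes N}[\mu]$, which contains all $H_n$ and $Q_K$. The weight space is its regular representation, and each joint eigenspace is a line.
\item These lines are in bijection with the points $Z\in X$ such that
\begin{equation}\label{eq:select}
\begin{aligned}
\cT_Z(a_\alpha-j\eta)&=0&&(0\leqslant j<m_\alpha),\\
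\Res_{u=a_\alpha-j\eta}\varepsilon_n(u;Z)&=\bar v_n&&(1\leqslant n\leqslant j<m_\alpha).
\end{aligned}
\end{equation}
On the line of $Z$ the operator $\sT_n(u)$ has eigenvalue $\varepsilon_n(u;Z)$. The eigenvalue of $H_n$ is $\varepsilon_n(u;Z)-\sum_k\rho(u-\lambda_k)\Res_{\lambda_k}\varepsilon_n$, where $\lambda_k$ runs over the points $a_\alpha-j\eta$.
\end{enumerate}
\end{thm}

\begin{thm}[Vertex type]\label{thm:vertex}
Let $\eta$ be regular. Then $V^{\otimes N}$ is a direct sum of $r$-dimensional subspaces, indexed by $(n_1,\dots,n_{N-1})\in\{0,\dots,r-1\}^{N-1}$, on which $H_n$ is the scalar
\begin{equation}\label{eq:free}
\frac{r-1}{r}\,h_n+\frac1r\sum_{k=1}^{N-1}\omega_{nk}\Bigl(n_k-\frac{r-1}2\Bigr).
\end{equation}
If $L/\Lambda$ is cyclic, this gives the joint eigenvalues, with algebraic multiplicities, for every $\eta$ obeying \eqref{eq:eta}.
\end{thm}

Both theorems come from a line bundle on $X$. The face-type chain is its restriction to a finite subscheme, and the vertex-type chain is its space of global sections.

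\subsection{The line bundle of eigenvectors}

Conditions \eqref{eq:quasi} at $\bx=\bx^\star$ define a line bundle on $E^N$, of degree $r$ on each factor. Let $\cM$ be its direct image on $E^{(N)}$. This sheaf is locally free of rank $N!$. At a divisor of distinct points its fibre is $M_{\bl}$, for any lift $\bl$. The operators $\sP_I$ and $\Pi_K$ act on such fibres independently of the lift, and hence so does $Q_K$.

Let $\Delta_u\subset E^{(N)}$ be the hypersurface of divisors containing $u$. Put
\[
\sG_n=\sum_{|I|=n}v_I\,\sP_I^{-1}\circ(\partial_{\lambda_1}+\dots+\partial_{\lambda_n})\circ\sP_I-\bar v_n\sum_{j=1}^N\partial_{\lambda_j}.
\]

\begin{lem}\label{lem:act}
The operator $\sT_n(u)$ is an endomorphism of the vector bundle $\cM$ away from $\Delta_u$. The differential operator $\sH_n+\frac1r\sG_n$ preserves the sheaf $\cM$. On global sections it is the vertex-type hamiltonian $H_n$.
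\end{lem}
\begin{proof}
Let $b_j$ be either $\rho(\lambda_j-u)$ or $\frac1r\partial_{\lambda_j}$. In both cases $\partial_{x_j}+b_j$ preserves \eqref{eq:quasi} for families $F(\bx,\bl)$. Extend a local section of $\cM$ to such a family, and evaluate
\[
\sum_{|I|=n}v_I\,\sP_I^{-1}(\partial_I+b_1+\dots+b_n)\,\sP_IF-\bar v_n\sum_j(\partial_{x_j}+b_j)F
\]
at $\bx^\star$. By \S\ref{sec:universal} every term is a holomorphic section, away from $\Delta_u$ in the first case. The derivatives $\partial_{x_j}F$ cancel, since $\sum_{I\ni j}v_I=\bar v_n$. What remains is $\sT_n(u)F$ in the first case and $(\sH_n+\frac1r\sG_n)F$ in the second.

By \eqref{eq:iota}, $(\partial_{x_j}+\frac1r\partial_{\lambda_j})\circ\iota_{\bx}=\iota_{\bx}\circ\partial_{x_j}$. Taking $F=\iota_{\bx}\psi$ with constant $\psi\in V^{\otimes N}$, the displayed expression becomes $\iota_{\bx^\star}H_n\psi$.
\end{proof}

\begin{prp}\label{prp:bundle}
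There is a line bundle $\cN$ on $X$ with $\cM=\varpi_*\cN$, such that $\sT_n(u)$ acts as multiplication by $\varepsilon_n(u;\,\cdot\,)$.
\end{prp}
\begin{proof}
\emph{Step 1: the eigenvalues up to a constant.} Let $Z$ be generic. By Proposition~\ref{prp:RS} and Theorem~\ref{thm:bethe}, $\bm q$ is a simple joint eigenvalue of the $Q_{\{k\}}$ on $M_{\bl}$. By Theorem~\ref{thm:freeze}, $\sT_n(u)$ acts on the eigenline by a scalar $\tilde\varepsilon_n(u;Z)$, which is holomorphic in $Z$.

By \eqref{eq:QQ} the eigenvalue of $J_{nk}$ is $q_k\partial_{q_k}D_n$. So \eqref{eq:TJ} and \eqref{eq:hamilton} show that $\tilde\varepsilon_n$ and $\varepsilon_n$ are elliptic in $u$, with the same simple poles and residues. Their difference is thus a function of $Z$ alone.

This function is bounded near any point $Z_0\in X$. To see this, choose $u$ with $\cT_{Z_0}(u)\neq0$. Then $\varepsilon_n(u;\cdot)$ is holomorphic near $Z_0$. By Lemma~\ref{lem:act}, $\tilde\varepsilon_n(u;\cdot)$ is an eigenvalue of a matrix that is holomorphic near $\varpi(Z_0)$. So the difference extends holomorphically to the compact manifold $X$, and is a constant $C_n$.

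The $\varepsilon_n$ determine the $\nu_k$ by Proposition~\ref{prp:RS}. By Proposition~\ref{prp:embed}, the $N!$ points of a generic fibre of $\varpi$ therefore give distinct eigenlines. These span $M_{\bl}$.

\emph{Step 2: the constant.} On $M_{\bl}$ the traces of $\sQ_n[\varrho_n]$ and $\bar v_n\varrho_N$ agree. The operator $\sP_i(u)$ splits into $2\times2$ blocks. Each has determinant $-\theta(u-\eta)/\theta(u+\eta)$, by the identity $\phi(u,v)\phi(u,-v)=\wp(u)-\wp(v)$. Therefore
\[
\operatorname{tr}\sT_n(u)=\sum_Iv_I\,\partial_I\log\det\sP_I=N!\,h_n,
\quad\text{so}\quad
\sum_{Z\in\varpi^{-1}(\bl)}\sum_k\omega_{nk}\bigl(\nu_k(u;Z)-\tfrac12\bigr)=-N!\,C_n.
\]
Consider the involution $Z\mapsto\bar Z$ with $\bar s=-s-\sum d_k$ and $\bar c_k^{-1}=c_k\prod_{l\neq k}C_{kl}$. Up to a common factor it exchanges the terms of \eqref{eq:Theta} indexed by $K$ and by its complement. Thus $\varpi(\bar Z)=-\varpi(Z)$ and $\nu_k(u;\bar Z)=1-\nu_k(-u;Z)$. The double sum therefore changes sign under $(u,\bl)\mapsto(-u,-\bl)$. So $C_n=0$.

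\emph{Step 3: arbitrary fibres.} Let $(\cO,\mathfrak m)$ be the local ring of any point of $E^{(N)}$, and $\cR$ the stalk of $\varpi_*\cO_X$ there. By Proposition~\ref{prp:embed}, finitely many of the functions $\varepsilon_n(u;\cdot)$, with $u$ outside the given divisor, separate the points and tangent vectors of the finite scheme $\operatorname{Spec}\cR/\mathfrak m\cR$. They therefore generate $\cR/\mathfrak m\cR$. By Nakayama's lemma they generate $\cR$ as an $\cO$-algebra.

Any polynomial relation over $\cO$ between these functions also holds between the matrices $\sT_n(u)$, since it holds on generic fibres. So the stalk of $\cM$ is an $\cR$-module. These module structures glue, as they agree on generic fibres.

The stalk is free over $\cO$. It therefore has depth $N$ over each local factor of $\cR$, and these factors are regular of dimension $N$. By the Auslander--Buchsbaum formula it is free over each factor. By Step 1 the rank is one.
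\end{proof}

\subsection{Proof of Theorem~\ref{thm:face}}

Let $\bl$ consist of the strings, with entries $\lambda_{\alpha,j}=a_\alpha-j\eta$. Keep the notation of Step 3, so that $M_{\bl}\cong\cR/\mathfrak m\cR$. The operators $Q_K$ and $\sH_n$ are holomorphic near $\bl$ and commute with $\cR$. So they act as elements of $\cR$. Write $q_K$ for the element given by $Q_K$.

Fix $\alpha$ and $1\leqslant j<m_\alpha$. Let $M^{\alpha,j}\subset M_{\bl}$ consist of the functions supported on orderings in which $\lambda_{\alpha,j}$ precedes $\lambda_{\alpha,j-1}$. This subspace is stable under all $\sP_i(u)$, and
\[
V^{\otimes N}[\mu]=M_{\bl}\Big/\sum_{\alpha,j}M^{\alpha,j}.
\]
Let $K$ be the initial segment of length $j$ of the $\alpha$th string, and $K'=K'(\alpha,j)$ its complement. The projector $\Pi_{K'}$ maps into $M^{\alpha,j}$, and $\Pi_K$ annihilates it. Hence
\[
\operatorname{im}Q_{K'}\subset M^{\alpha,j}\subset\ker Q_K.
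\]
Near $\bl$, equation \eqref{eq:QQ} says that
\begin{equation}\label{eq:MF}
Q_{K'}\,Q_K=(\lambda_{\alpha,j-1}-\lambda_{\alpha,j}-\eta)\times(\text{a nonvanishing scalar}).
\end{equation}
Differentiate with respect to $\lambda_{\alpha,j}$, and apply the result to a vector in $\ker Q_K$. This shows that $\ker Q_K\subset\operatorname{im}Q_{K'}$, so $M^{\alpha,j}=\operatorname{im}Q_{K'}$. Consequently
\[
V^{\otimes N}[\mu]\cong\mathcal B=\cR\big/\bigl(\mathfrak m,\ q_{K'(\alpha,j)}\bigr).
\]

The $\sT_n(u)$ generate $\mathcal B$. A commutative algebra in its regular representation is its own commutant, so it is maximal commutative. By \eqref{eq:MF}, the defining ideal of $\mathcal B$ is generated by $N$ elements: the $q_{K'(\alpha,j)}$, and $\lambda_{\alpha,0}-a_\alpha$ for each nonempty string. So $\mathcal B$ is a zero-dimensional complete intersection, and hence Gorenstein. Each of its local factors thus has a one-dimensional socle. These socles are the joint eigenspaces. This proves (1).

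The eigenlines correspond to the $Z\in\varpi^{-1}(\bl)$ at which all $q_{K'(\alpha,j)}$ vanish. The eigenvalues follow from Proposition~\ref{prp:bundle} and \eqref{eq:TJ}. The first line of \eqref{eq:select} says that $\varpi(Z)=\bl$. By \eqref{eq:TJ} the second says that
\begin{equation}\label{eq:J0}
\sum_{K\ni(\alpha,j),\ |K|=n}q_K(Z)=0\qquad(1\leqslant n\leqslant j<m_\alpha).
\end{equation}
No $K$ in this sum is a union of initial segments. So these $q_K$ vanish in $\mathcal B$, and \eqref{eq:J0} is necessary.

Conversely, assume \eqref{eq:J0}. Call a set of consecutive entries of one string a \emph{run}. By \eqref{eq:QQ}, $q_K$ is a nonzero multiple of the product of the $q$s of the maximal runs in $K$. We show by induction on $n$ that $q_K(Z)=0$ for every non-initial run $K$ of length $n$.

For each $K$ in \eqref{eq:J0}, the maximal run through $(\alpha,j)$ is non-initial. By induction, the only terms that can be nonzero are those in which $K$ is itself a run. One such run ends at $j$, and the others end later. Descending induction on $j$ now shows that all of them vanish.

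Each $K'(\alpha,j)$ has a non-initial maximal run. So $q_{K'(\alpha,j)}(Z)=0$, which proves (2). \qed

\subsection{Proof of Theorem~\ref{thm:vertex}}

\begin{lem}\label{lem:lift}
Every local section $\varphi$ of $\varpi_*\cO_X$ obeys $[\sH_n+\frac1r\sG_n,\varphi]=\frac1r\,\xi_n(\varphi)$ on $\cM$.
\end{lem}
\begin{proof}
It suffices to check this near a generic $\bl$. There $\cR\cong\cO^{N!}$ is the algebra of endomorphisms that are diagonal in the basis of eigenlines. It is generated over $\cO$ by the $\sQ_1[g]$ with polynomial $g$, is its own commutant, and contains $\sH_n$.

For a symmetric function $\varphi(\bl)$, equation \eqref{eq:hamilton} gives
\[
[\sG_n,\varphi]=\sum_k(J_{nk}-\bar v_n)\,\partial_{\lambda_k}\varphi=\xi_n(\varphi).
\]

Next use Theorem~\ref{thm:hom} in the classical limit $\delta\to0$, but with $\delta'\neq0$. The image of $\cD_n[1]$ is $D_n^\star+\delta'\,\sG_n^\circ+O(\delta'^2)$, where $\sG^\circ_n$ is the first sum in the definition of $\sG_n$. As $\delta'\to0$, the element $[\cD_n[1],\cD_1[g]]/\delta'$ tends to an element of $\mathcal A_0$, and its image tends to $[\sG_n^\circ,\sQ_1[g]]$. Since $\mathcal A_0$ is commutative, this operator commutes with $\cR$, and so lies in $\cR$.

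Now $\sG_n=\sG_n^\circ-\bar v_n\sG_N^\circ/D_N^\star$. Hence $[\sG_n,\,\cdot\,]$ is a derivation of $\cR$ that agrees with $\xi_n$ on $\cO$. Derivations of a commutative ring annihilate idempotents, so the two agree on all of $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
The manifold $X$ is a fibre product of $\mathbb P^1$-bundles over $\C/L$. So $\cN$ is the tensor product of $\cO\bigl(\sum_kl_k\{c_k=\infty\}\bigr)$ with the pull-back of a line bundle of some degree $l_0$. Its sections are the sums
\begin{equation}\label{eq:sections}
\sum_{0\leqslant n_k\leqslant l_k}g_{\bm n}(s)\,c_1^{n_1}\cdots c_{N-1}^{n_{N-1}}.
\end{equation}
As $L$ rescales the $c_k$ by constants, each $g_{\bm n}$ is a section of a line bundle of degree $l_0$ on $\C/L$. For $l_0>0$ and $l_k\geqslant0$ the space of sections thus has dimension $l_0\prod_k(l_k+1)$.

Twist $\cM$ by $\cO(m\Delta_u)$. On $E^N$ this raises the degree on each factor to $r+m$. On $X$ the pull-back of $\Delta_u$ is the divisor of $Z\mapsto\cT_Z(u)$, so by \eqref{eq:Theta} each of $l_0,\dots,l_{N-1}$ increases by $m$. Counting sections in both ways gives
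\[
(l_0+m)\prod_{k=1}^{N-1}(l_k+1+m)=(r+m)^N
\]
for all large $m$. Therefore $l_0=r$, and $l_k=r-1$ for $k\geqslant1$.

The vector field $\xi_n$ acts on $\cN$ by differentiating expressions such as \eqref{eq:sections}. By Lemma~\ref{lem:lift}, the difference between $\sH_n+\frac1r\sG_n$ and $\frac1r\xi_n$ is $\cO_X$-linear. It is therefore a holomorphic function on $X$, and so a constant. By Lemma~\ref{lem:act}, $H_n$ acts on the $r$-dimensional space of sections $g_{\bm n}(s)\,\bm c^{\bm n}$ as this constant plus $\frac1r\sum_k\omega_{nk}n_k$. The constant is fixed by the trace: \eqref{eq:det} gives $r^{-N}\operatorname{tr}H_n=\frac{r-1}rh_n$. This proves \eqref{eq:free}.

Finally, let $L/\Lambda$ be cyclic. The regular $\eta$ are dense by Lemma~\ref{lem:regular}. Under \eqref{eq:eta} the solutions of \eqref{eq:mode} depend continuously on $\eta$, and the $e_n$ remain independent. So the expansion \eqref{eq:omega} persists in the limit. The same is then true of the formula for the characteristic polynomial of any linear combination of the $H_n$.
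\end{proof}

\subsection{Examples}

\begin{ex*}
Take $N=r=2$ and $L=\frac12\Z+\tau\Z$. Let $\vartheta_1,\dots,\vartheta_4$ be the Jacobi theta functions, with $\vartheta_1\propto\theta$. Here $\Phi_{\tau/2}(w)\propto(\vartheta_4/\vartheta_1)(2w\,|\,2\tau)$, and \eqref{eq:mode} is solved by $w=\frac14-\frac\eta2$. By \eqref{eq:omega1}, $\omega_{11}=2\,\partial_\eta\log(\vartheta_2/\vartheta_3)(\eta\,|\,2\tau)$. Then \eqref{eq:free} gives the two double eigenvalues
\[
\partial_\eta\log\vartheta_2(\eta\,|\,2\tau),\qquad\partial_\eta\log\vartheta_3(\eta\,|\,2\tau).
\]
The same values follow directly from the four eigenvalues $\pm\vartheta_i(\frac{u-\eta}2)/\vartheta_i(\frac{u+\eta}2)$ of the eight-vertex $\check R(u)$.
\end{ex*}

\begin{ex*}
Take $x_j^\star=j/N$ and $d_k=k\tau/N$, and let $\tau\to\I\infty$. Then $\Phi_{d_k}(w)$ becomes proportional to $\E^{2\pi\I kw}/(1-\E^{2\pi\I Nw})$. For the solution of \eqref{eq:mode} that stays finite,
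\[
\omega_{1k}\to2\pi\I\Bigl(k-N\,\frac{1-t^k}{1-t^N}\Bigr),\qquad t=\E^{2\pi\I\eta}.
\]
Up to conventions this is the chiral dispersion relation of the $q$-deformed Haldane--Shastry chain \cite{LPS}.
\end{ex*}

\section{Discussion}\label{sec:discussion}

We have replaced the conditional commutativity theorem of \cite{KL25} by an unconditional one, completed the face-type hamiltonians to a maximal commutative algebra, and computed the spectra of both types of chain. The mechanism is that the dynamical parameters behave as the positions of a second Ruijsenaars--Schneider system, confined to the level set of the equilibrium.

Some questions remain. For the countably many non-regular $\eta$ obeying \eqref{eq:eta}, Theorems~\ref{thm:freeze} and \ref{thm:bethe} hold, and so does \eqref{eq:free}, but we have not proved Theorem~\ref{thm:face} there. For non-cyclic $L/\Lambda$, which lies outside the modular family, the results of \S\ref{sec:freezing} apply, but we do not claim that regular $\eta$ exist. In the face case we showed that the eigenlines span the weight space only for generic parameters. In general they do so exactly when the algebra $\mathcal B$ is reduced.

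We have not given closed formulas for the eigenvectors. Nor have we treated the limit $\eta\to0$. It would be interesting to compare that limit of \eqref{eq:select} with the Bethe ansatz of \cite{Ino,KL22}, and to find the fermions behind \eqref{eq:free} as explicit operators on the spins.

\appendix

\section{Elliptic \textit{R}-matrices}\label{app}

\subsection{Face-type}\label{app:face}

Label the components $G(\bl)$ of a vector in $V^{\otimes N}[\mu]$ by \eqref{eq:content}. The face-type operator $P_{i,i+1}(u)$ of \cite{KL25} leaves the components with $\alpha_i=\alpha_{i+1}$ unchanged. It replaces each other component by
\[
\frac{\phi(u,\lambda_{i,i+1})\,G(\bl)+\phi(\lambda_{i,i+1},\eta)\,G(t_i\bl)}{\phi(u,\eta)}.
\]
Put $F(\bl)=G(\bl)\prod\phi(\lambda_j-\lambda_i,\eta)$, with the product over $i<j$ such that $\alpha_i\neq\alpha_j$. This turns the operator into \eqref{eq:P}. The change of basis is invertible by \eqref{eq:adm}. It is diagonal and independent of $\bx$, so it respects \eqref{eq:HQT}, as well as \eqref{eq:dressed} at $\delta'=0$. Taking $r=N$ and $\mu=(1,\dots,1)$ shows that \eqref{eq:P} inherits unitarity and the Yang--Baxter equation from Felder's $R$-matrix \cite{Fel}.

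\subsection{Vertex-type}

We follow \cite{FP}. Let $V$ be the $r$-dimensional space of entire functions with $\psi(y+1)=\psi(y)$ and $\psi(y+\tau)=\E^{-\pi\I r\tau-2\pi\I ry}\psi(y)$. For $\psi\in V^{\otimes N}$ put
\begin{equation}\label{eq:iota}
(\iota_{\bx}\psi)(\bl)=\psi\Bigl(\lambda_1-\frac{x_1-\eta}r,\dots,\lambda_N-\frac{x_N-N\eta}r\Bigr).
\end{equation}
With $u=x_{i,i+1}$, the operator $\iota_{s_i\bx}^{-1}\,\sP_i(u)\,\iota_{\bx}$ acts on the factors $i,i+1$ by $\check R(u)=\mathsf R(u)/\phi(u,\eta)$, where
\[
(\mathsf R(u)\psi)(y_1,y_2)=\phi\bigl(u,y_{12}-\tfrac{u-\eta}r\bigr)\,\psi\bigl(y_1-\tfrac ur,y_2+\tfrac ur\bigr)+\phi\bigl(\tfrac{u-\eta}r-y_{12},\eta\bigr)\,\psi\bigl(y_2-\tfrac\eta r,y_1+\tfrac\eta r\bigr).
\]
The operators $(\mathsf Z\psi)(y)=\psi(y+1/r)$ and $(\mathsf X\psi)(y)=\E^{2\pi\I y}\psi(y+\tau/r)$ are, up to scale, the clock and shift matrices on $V$. The poles of $\mathsf R$ are simple and lie on $\Lambda$, its residue at $0$ is the identity, and
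\[
\mathsf R(u+1)=\mathsf Z_2\,\mathsf R(u)\,\mathsf Z_1^{-1},\qquad
\mathsf R(u+\tau)=\E^{-2\pi\I\eta/r}\,\mathsf X_2\,\mathsf R(u)\,\mathsf X_1^{-1}.
\]
For $\eta\notin\Lambda$ these properties determine $\mathsf R$. Comparing with \cite[\S2]{CM} shows that, in a suitable basis, $\check R(u)$ is the transpose of the unitary Baxter--Belavin $\check R$-matrix.

The transposition does not affect Theorem~\ref{thm:vertex}. By unitarity, the transpose of $H_n$ at $\bx^\star$ is the hamiltonian built from the transposed $\check R$-matrix at $-\bx^\star$. The latter point again represents $L/\Lambda$, and has the same $h_n$ and $\omega_{nk}$.

Finally we compute the determinant. At $u=\eta$ the numerator of \eqref{eq:P} takes values in the symmetric functions, and at $u=-\eta$ it annihilates them. So $\det\mathsf R$ vanishes at these points to order at least $r(r-1)/2$ and $r(r+1)/2$, respectively. It has $r^2$ poles on $E$, so there are no other zeros. Its multipliers then give
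\begin{equation}\label{eq:det}
\det\check R(u)=\mathrm{const}\times\Bigl(\frac{\theta(u-\eta)}{\theta(u+\eta)}\Bigr)^{r(r-1)/2}.
\end{equation}

\begin{thebibliography}{AKLTZ13}
\bibitem[AKLTZ13]{AKLTZ} A.~Alexandrov, V.~Kazakov, S.~Leurent, Z.~Tsuboi and A.~Zabrodin, \emph{Classical tau-function for quantum spin chains}, JHEP (2013), arXiv:1112.3310.
\bibitem[BGHP93]{BGHP} D.~Bernard, M.~Gaudin, F.~D.~M.~Haldane and V.~Pasquier, \emph{Yang--Baxter equation in long-range interacting systems}, J.~Phys.~A \textbf{26} (1993).
\bibitem[Cha19]{Cha19} O.~Chalykh, \emph{Quantum Lax pairs via Dunkl and Cherednik operators}, Commun. Math. Phys. \textbf{369} (2019), arXiv:1804.01766.
\bibitem[Cha24]{Cha24} O.~Chalykh, \emph{Integrability of the Inozemtsev spin chain}, arXiv:2407.03276.
\bibitem[CM25]{CM} O.~Chalykh and M.~Matushko, \emph{$R$-matrix Dunkl operators and spin Calogero--Moser system}, arXiv:2509.18989.
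\bibitem[Che95]{Che} I.~Cherednik, \emph{Difference-elliptic operators and root systems}, Int. Math. Res. Not. (1995).
\bibitem[DW96]{DW} R.~Donagi and E.~Witten, \emph{Supersymmetric Yang--Mills theory and integrable systems}, Nucl. Phys.~B \textbf{460} (1996).
\bibitem[EFMV11]{EFMV} P.~Etingof, G.~Felder, X.~Ma and A.~Veselov, \emph{On elliptic Calogero--Moser systems for complex crystallographic reflection groups}, J.~Algebra \textbf{329} (2011).
\bibitem[Fay73]{Fay} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. \textbf{352}, Springer, 1973.
\bibitem[Fel94]{Fel} G.~Felder, \emph{Elliptic quantum groups}, Proc. XIth Int. Congress of Mathematical Physics (Paris, 1994).
\bibitem[FP94]{FP} G.~Felder and V.~Pasquier, \emph{A simple construction of elliptic $R$-matrices}, Lett. Math. Phys. \textbf{32} (1994).
\bibitem[Ino95]{Ino} V.~I.~Inozemtsev, \emph{On the spectrum of $S=1/2$ XXX Heisenberg chain with elliptic exchange}, J.~Phys.~A \textbf{28} (1995).
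\bibitem[KL22]{KL22} R.~Klabbers and J.~Lamers, \emph{How coordinate Bethe ansatz works for Inozemtsev model}, Commun. Math. Phys. \textbf{390} (2022).
\bibitem[KL24]{KL24} R.~Klabbers and J.~Lamers, \emph{The deformed Inozemtsev spin chain}, SciPost Phys. \textbf{17} (2024) 155, arXiv:2306.13066.
\bibitem[KL25]{KL25} R.~Klabbers and J.~Lamers, \emph{Modular families of elliptic long-range spin chains from freezing}, arXiv:2507.13104.
\bibitem[KH98]{KH} Y.~Komori and K.~Hikami, \emph{Affine $R$-matrix and the generalized elliptic Ruijsenaars models}, Lett. Math. Phys. \textbf{43} (1998).
\bibitem[KZ95]{KZ} I.~Krichever and A.~Zabrodin, \emph{Spin generalization of the Ruijsenaars--Schneider model, non-abelian 2D Toda chain and representations of Sklyanin algebra}, Russian Math. Surveys \textbf{50} (1995).
\bibitem[LPS22]{LPS} J.~Lamers, V.~Pasquier and D.~Serban, \emph{Spin-Ruijsenaars, $q$-deformed Haldane--Shastry and Macdonald polynomials}, Commun. Math. Phys. \textbf{393} (2022).
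\bibitem[MZ23a]{MZa} M.~Matushko and A.~Zotov, \emph{Anisotropic spin generalization of elliptic Macdonald--Ruijsenaars operators and $R$-matrix identities}, Ann. Henri Poincar\'e \textbf{24} (2023), arXiv:2201.05944.
\bibitem[MZ23b]{MZb} M.~Matushko and A.~Zotov, \emph{Elliptic generalisation of integrable $q$-deformed anisotropic Haldane--Shastry long-range spin chain}, Nonlinearity \textbf{36} (2023), arXiv:2202.01177.
\bibitem[MTV09]{MTV} E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum}, Commun. Math. Phys. \textbf{288} (2009).
\bibitem[Pol93]{Pol} A.~P.~Polychronakos, \emph{Lattice integrable systems of Haldane--Shastry type}, Phys. Rev. Lett. \textbf{70} (1993).
\bibitem[RW20]{RW} R.~Rim\'anyi and A.~Weber, \emph{Elliptic classes of Schubert varieties via Bott--Samelson resolution}, J.~Topol. \textbf{13} (2020).
\bibitem[Rui87]{Rui} S.~N.~M.~Ruijsenaars, \emph{Complete integrability of relativistic Calogero--Moser systems and elliptic function identities}, Commun. Math. Phys. \textbf{110} (1987).
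\bibitem[SZ18]{SZ} I.~Sechin and A.~Zotov, \emph{$R$-matrix-valued Lax pairs and long-range spin chains}, Phys. Lett.~B \textbf{781} (2018).
\bibitem[SU92]{SU} Y.~Shibukawa and K.~Ueno, \emph{Completely $\mathbb Z$ symmetric $R$ matrix}, Lett. Math. Phys. \textbf{25} (1992).
\end{thebibliography}

\end{document}
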